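# A short proof of the discriminant formula for twisted tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaddis, Kirkman and Moore proved a product formula for the discriminant of the twisted tensor product of an algebra and a monoid algebra. We give a short proof using only elementary linear algebra. If the natural basis $x_im_j$ is paired with the reversed basis $m_jx_i$, rather than with itself, the trace matrix is exactly a Kronecker product. The argument needs fewer hypotheses and also determines the unit in the formula.

## 1. The theorem and its background

Let $k$ be a field. Algebras are nonzero unital $k$-algebras, and tensor products of modules are over $k$. Suppose an algebra $E$ is free of finite rank over a central subalgebra $Z$. For $u\in E$, let $L_u$ be left multiplication by $u$, and let $\operatorname{tr}_E(u)=\operatorname{Tr}(L_u)\in Z$. The *discriminant* [1] is
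$$d(E/Z)=\det\big(\operatorname{tr}_E(z_\alpha z_\beta)\big),$$
where $(z_\alpha)$ is a $Z$-basis of $E$. It is defined up to a unit of $Z$. We write $\doteq$ for equality up to such a unit.

Let a monoid $M$ act on an algebra $A$ through a homomorphism $\rho:M\to\operatorname{Aut}(A)$. The twisted tensor product $T=A\otimes_\tau kM$ is the space $A\otimes kM=\bigoplus_{m\in M}Am$, with multiplication extending those of $A$ and $kM$ by the rule
$$ma=\rho(m)(a)\,m .$$

**Theorem 1.** *Let $B\subseteq A$ be a subalgebra and $H\subseteq M$ a submonoid, both central in $T$, and put $R=B\otimes kH$. Suppose that $x_1,\dots,x_n$ is a basis of $A$ over $B$, and that $m_1,\dots,m_\ell\in M$ is a basis of $kM$ over $kH$. Then $T$ is free of rank $n\ell$ over $R$, and*
$$d(T/R)\doteq d(A/B)^{\ell}\;d(kM/kH)^{n}.$$

### Previous work

The formula is the main theorem of Gaddis, Kirkman and Moore [3, Theorem 5.1], where $B$ is written $A\cap R$. Their statement is Theorem 1 with the following additional hypotheses:

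- $k$ is algebraically closed of characteristic zero;
- $M$ is a submonoid of a group $G$, and $\rho$ extends to $G$;
- no nonidentity element of $\rho(M)$ is inner, in the sense of being induced by a normal element;
- $H=M\cap\ker\rho$, and $m_1$ is the identity.

Their proof pairs the basis $x_im_j$ with itself, and has four stages.

1. Compute the trace on $T$ (Lemma 5.3).
2. Analyse the cosets of $H$ to show that each $m_j$ has a unique partner $m_q$ with $m_jm_q\in H$ (Lemmas 2.5 and 2.6). This locates the nonzero blocks of the trace matrix.
3. Introduce trace forms twisted by an automorphism, identify each nonzero block with a multiple of such a form, and compute its determinant (Definition 3.2 and Lemma 3.5).
4. Compare the resulting block determinant with that of a Kronecker product.

I know of no other proof in this generality. Other methods for related discriminants use extra structure. Poisson structures on the centre are used in [5], and for Taft algebra smash products in [4]. Zhu [6] uses Frobenius and Hopf–Galois extensions.

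### What is new

We pair $x_im_j$ with the reversed basis. This removes stages 2 and 3 and makes stage 4 an equality of matrices. Only one trace identity remains, namely $(*)$ below. Its case $a'=1$ is essentially [3, Lemma 5.3], and we prove it from scratch.

The Kronecker product already appears in [3] and is classical for untwisted tensor products. Pairing two different families under the trace is also standard; see [2]. The new point is the choice of the second basis.

Removing stage 2 has a further benefit. Lemma 2.6 of [3] assumes that every $g\in\ker\rho$ satisfies $g\in M$ or $g^{-1}\in M$, and this does not follow from the hypotheses of their Theorem 5.1. For example, let $\mathbb N^2\subset\mathbb Z^2$ act on $k[x,y]$ by the two sign changes, with $B=k[x^2,y^2]$, and take $g=(2,-2)$. The proof below needs no such condition.

## 2. The proof

We use two facts of linear algebra over a commutative ring.

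**(a)** For any two bases $(z_\alpha)$ and $(z'_\beta)$ of $E$ over $Z$,
$$d(E/Z)\doteq\det\big(\operatorname{tr}_E(z_\alpha z'_\beta)\big).$$
Indeed, this matrix is $(\operatorname{tr}_E(z_\alpha z_\beta))$ times the change-of-basis matrix, which is invertible.

**(b)** For square matrices $U,V$ of sizes $n,\ell$, the Kronecker product satisfies
$$\operatorname{Tr}(U\otimes V)=\operatorname{Tr}U\,\operatorname{Tr}V,\qquad \det(U\otimes V)=(\det U)^\ell(\det V)^n.$$
For the first, sum the diagonal. For the second, write $U\otimes V=(U\otimes I)(I\otimes V)$.

**Proof of Theorem 1.** Since $B$ and $H$ are central in $T$, each $\rho(m)$ fixes $B$ pointwise, and $\rho(h)=\mathrm{id}$ for $h\in H$.

*Step 1: two bases.* As an $R$-module, $T$ is the ordinary tensor product of the $B$-module $A$ and the $kH$-module $kM$. Hence $(x_im_j)$ is a basis. The map $\Phi:T\to T$, $am\mapsto ma$, is $R$-linear because $R$ is central. It is bijective because it acts as $\rho(m)$ on each summand $Am$. Hence $(m_jx_i)$ is also a basis.

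*Step 2: one identity.* We claim that
$$\operatorname{tr}_T(a\,m\,a')=\operatorname{tr}_A(aa')\,\operatorname{tr}_{kM}(m)\qquad(a,a'\in A,\ m\in M).\tag{$*$}$$
Left multiplication by $ama'$ on $A\otimes kM$ is $f\otimes L_m$, where $f$ is the $B$-linear map $x\mapsto a\,\rho(m)(a'x)$. By (b), the left side of $(*)$ equals $\operatorname{Tr}(f)\operatorname{tr}_{kM}(m)$.

If $\rho(m)=\mathrm{id}$, then $f=L_{aa'}$ and $(*)$ follows.

Suppose $\rho(m)\ne\mathrm{id}$. The monoid elements $hm_q$ with $h\in H$ span $kM$, so they exhaust $M$. Thus each $mm_j$ equals some $hm_q$. Here $q\ne j$, since otherwise applying $\rho$ would give $\rho(m)=\mathrm{id}$. So the matrix of $L_m$ has zero diagonal, and both sides of $(*)$ vanish.

*Step 3: pair the two bases.* By $(*)$,
$$\operatorname{tr}_T\big((x_im_j)(m_qx_p)\big)=\operatorname{tr}_A(x_ix_p)\,\operatorname{tr}_{kM}(m_jm_q).$$
The right side is the $((i,j),(p,q))$ entry of the Kronecker product of the trace matrices of $A/B$ and $kM/kH$. Take determinants and apply (a) and (b). ∎

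**Remark (the exact unit).** Write $d(z_\alpha)$ for the determinant $\det(\operatorname{tr}(z_\alpha z_\beta))$ attached to a specific basis. The change of basis $\Phi$ is block diagonal, with blocks the matrices of the $B$-linear maps $\rho(m_j)$. So the proof gives the exact equality
$$d(x_im_j)\,\prod_{j=1}^{\ell}\det\nolimits_B\rho(m_j)=d(x_i)^{\ell}\,d(m_j)^{n}.$$

For example, take $k\langle x,y\rangle/(xy+yx)$ over $k[x^2,y^2]$. The equality gives
$$d(1,x,y,xy)=-(4x^2)^2(4y^2)^2=-256x^4y^4.$$
This agrees with the trace matrix $\operatorname{diag}(4,\,4x^2,\,4y^2,\,-4x^2y^2)$.

## 3. Ore extensions and skew group algebras

The two formulas announced in the introduction of [3] follow directly.

**Corollary 2.** *Let $A$ be free of rank $n$ over a central subalgebra $B$.*

1. *Let $\sigma\in\operatorname{Aut}(A)$ fix $B$ pointwise and satisfy $\sigma^r=\mathrm{id}$, where $r\geq 1$. Then $A[t;\sigma]$ is free over $B[t^r]$, and*
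$$d\big(A[t;\sigma]/B[t^r]\big)\doteq r^{rn}\,d(A/B)^r\,(t^{r-1})^{rn}.$$
2. *Let a finite group $G$ act on $A$ by automorphisms fixing $B$ pointwise. Then $A\#G$ is free over $B$, and*
$$d(A\#G/B)\doteq |G|^{n|G|}\,d(A/B)^{|G|}.$$

**Proof.** (1) Apply Theorem 1 with $M=\{t^s:s\ge0\}$, $H=\{t^{rs}:s\ge0\}$ and the basis $1,t,\dots,t^{r-1}$. The trace of $t^s$ on $k[t]$ over $k[t^r]$ is $rt^s$ if $r\mid s$, and $0$ otherwise. So the trace matrix has the entry $r$ in position $(0,0)$, the entry $rt^r$ in each position $(j,r-j)$ with $0<j<r$, and zeros elsewhere. Its determinant is $\pm r^rt^{r(r-1)}$.

(2) Apply Theorem 1 with $M=G$ and $H=\{e\}$. The trace of $g$ on $kG$ is $|G|$ if $g=e$, and $0$ otherwise. So the trace matrix is $|G|$ times a permutation matrix, and its determinant is $\pm|G|^{|G|}$. ∎

In characteristic zero the integer factors are units. We recover Theorems 1 and 2 of [3], which are their Theorems 6.1 and 7.1, without the hypotheses on inner automorphisms.

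## 4. The same proof for graded algebras

This section is not needed for the results above. It shows that the monoid serves only to supply a grading.

**Proposition 3.** *Let a group $\Gamma$ act on $A$ by automorphisms fixing a central subalgebra $B$ pointwise. Let $D=\bigoplus_{g\in\Gamma}D_g$ be a graded algebra, and let $C\subseteq D_e$ be a central subalgebra of $D$. Let $T=A\otimes D$, with multiplication determined by $ua=g(a)u$ for $a\in A$ and $u\in D_g$. If $A/B$ and $D/C$ are free of finite ranks $n$ and $\ell$, then*
$$d\big(T/(B\otimes C)\big)\doteq d(A/B)^\ell\,d(D/C)^n .$$

**Proof.** The subalgebra $B\otimes C$ is central in $T$. Let $(x_i)$ and $(y_j)$ be any bases of $A/B$ and $D/C$. The map $au\mapsto ua$ is $(B\otimes C)$-linear and acts as $g\otimes\mathrm{id}$ on $A\otimes D_g$. So $(x_iy_j)$ and $(y_jx_i)$ are both bases of $T$.

Step 2 applies with a homogeneous element $u\in D_g$ in place of $m$, once we know that $\operatorname{tr}_D(u)=0$ for $g\neq e$. To see this, let $\pi_\gamma$ be the projection of $D$ onto $D_\gamma$. These projections are $C$-linear, and only finitely many are nonzero because $D$ is finitely generated over $C$. Since $uD_\gamma\subseteq D_{g\gamma}$, we have $\pi_\gamma L_u\pi_\gamma=0$. Hence
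$$\operatorname{Tr}(L_u)=\sum_\gamma\operatorname{Tr}(L_u\pi_\gamma^2)=\sum_\gamma\operatorname{Tr}(\pi_\gamma L_u\pi_\gamma)=0 .$$

Therefore $\operatorname{tr}_T(aua')=\operatorname{tr}_A(aa')\operatorname{tr}_D(u)$ for homogeneous $u$, and by linearity for all $u\in D$. Step 3 now applies with $y_j$ in place of $m_j$. ∎

In particular, take $\Gamma=\operatorname{Aut}_B(A)$, $D=kM$ with $\deg m=\rho(m)$, and $C=kH$. Then Theorem 1 holds even when the basis of $kM$ over $kH$ does not consist of elements of $M$.
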